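\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}

\title{An Exact Gauge Choice for the Ladder Schwinger-Dyson Equation
at Finite Temperature and Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gauge choice problem of the improved ladder Schwinger-Dyson equation at
finite temperature is solved in closed form. We give a gauge, depending only on
the gluon momentum, in which both wave function renormalization functions of
the quark are exactly 1 at every temperature and chemical potential, in both
phases. It is the only rotationally invariant gauge that achieves this for every
quark propagator. For a screened gluon, either function can be made exactly 1,
and we find the condition for both. At zero density, the remaining mass equation
has a unique positive solution below a critical temperature $T_c$, and this
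solution vanishes continuously at $T_c$. For the running coupling used by
Sasagawa and Tanaka, we prove that $145<T_c<165$ (MeV).
\end{abstract}

\section{Introduction}

The approximate chiral symmetry of quantum chromodynamics (QCD) is
spontaneously broken in the vacuum and is recovered in hot or dense matter.
This change is nonperturbative. At small density it can be studied by lattice
simulation \cite{lattice}. The Schwinger-Dyson equation (SDE) is a continuum
method that also applies at large density \cite{review}, but it must be
truncated, most simply by the ladder approximation.

The ladder approximation uses the bare vertex. The Ward-Takahashi identity (WTI)
then requires that the quark have no wave function renormalization. At zero
temperature and density, the Landau gauge meets this requirement \cite{MN}. If
the gauge boson is dressed, or the coupling runs with its momentum, the same is
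achieved by the nonlocal gauge of Georgi, Simmons and Cohen \cite{GSC} and Kugo
and Mitchard \cite{KM}.

At finite temperature there are two renormalization functions, a temporal one
$C$ and a spatial one $A$, and neither is 1 in the Landau gauge. They are often
set to 1 by hand \cite{HS}. When they are kept, the critical temperature depends
strongly on the gauge parameter \cite{Kohyama}. Nakkagawa, Yokota and Yoshida
\cite{NYY} therefore fitted a momentum-dependent gauge parameter to obtain
$A\simeq1$ in real time, leaving the temporal function free. Hong et
al.\ \cite{Hong} found an approximate nonlocal gauge near the Fermi surface at
high density. The work closest to ours is that of Sasagawa and Tanaka \cite{ST},
who adjusted numerically a gauge parameter depending on the external quark
momentum in imaginary time. They obtained $C\simeq A\simeq1$ near the transition,
with $T_c\simeq160$ (MeV). The two conditions could not be met together at lower
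temperature. For example, they report $C=0.943$ and $A=1.139$ at the lowest
momentum for $T=120$ (MeV).

Our aim is to satisfy both conditions exactly. The heat bath allows two gauge
functions in the gluon propagator rather than one \cite{Weldon}, and we use both.
We find an elementary gauge in which $C=A=1$ is an identity for the SDE of
Ref.~\cite{ST}, at any temperature, chemical potential and quark mass. We also
determine for which dressed gluon propagators such a gauge exists. In our gauge,
the three coupled equations become one equation with a positive kernel. This
allows us to prove existence and uniqueness of its positive solution, and to
enclose $T_c$ without solving the equation numerically. At zero temperature,
existence theorems are due to Maskawa and Nakajima \cite{MN} and, together with
continuity at the critical coupling, to Roberts \cite{Roberts}. Our existence
proof follows the same fixed point strategy.

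Section 2 sets up the SDE at zero and finite temperature. In \S3, we construct
the gauge, prove its uniqueness, and study the mass function and the critical
temperature. Section 4 summarizes the results and their limitations.

\section{Schwinger-Dyson equation}

\subsection{Zero-temperature SDE}

We work in Euclidean space, with $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$.
The improved ladder SDE for the quark propagator $G$ is
\begin{equation}
G^{-1}(p)=i\gamma_\mu p_\mu+m_0
+C_2\int_q g^2\,D_{\mu\nu}(k)\,\gamma_\mu G(q)\gamma_\nu ,\qquad k=p-q .
\label{sde}
\end{equation}
Here $\int_q=\int d^4q/(2\pi)^4$, $m_0$ is the bare mass, $C_2$ is the Casimir
invariant, and the running coupling $g^2$ depends on $p^2$ and $q^2$. The gluon
propagator $D_{\mu\nu}$ is symmetric, so that
\begin{equation}
D_{\mu\nu}\gamma_\mu\gamma_\rho\gamma_\nu=M_{\rho\nu}\gamma_\nu ,\qquad
M_{\mu\nu}=2D_{\mu\nu}-\delta_{\mu\nu}D_{\rho\rho}.
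\end{equation}

It is useful to recall why the Landau gauge works. The equation for the
renormalization function contains the angular integral of $p_\mu M_{\mu\nu}q_\nu$.
This is proportional to the flux of the vector field $p_\mu M_{\mu\nu}(p-q)$
through the three-sphere $q^2=\mathrm{const}$. In the Landau gauge,
$M_{\mu\nu}=-\delta_{\mu\nu}/k^2-2k_\mu k_\nu/k^4$ has zero divergence, and the
flux vanishes.

\subsection{Finite-temperature SDE}

At temperature $T$ and chemical potential $\mu$, Eq.~\eqref{sde} holds with
\[
p_4=\omega_n-i\mu,\quad q_4=\omega_m-i\mu,\quad \omega_n=(2n+1)\pi T,\quad
\int_q=T\sum_m\int\frac{d^3q}{(2\pi)^3}.
\]
The gluon frequency $k_4=\omega_n-\omega_m$ is real. We write $x=|\bm p|$,
$y=|\bm q|$, $\kappa=|\bm k|$ and $\bm p\cdot\bm q=xyz$. The quark propagator is
\begin{equation}
G^{-1}(p)=iC_n(x)\gamma_4p_4+iA_n(x)\bm\gamma\cdot\bm p+B_n(x).
\end{equation}
With $\Delta=C_m^2(y)q_4^2+A_m^2(y)y^2+B_m^2(y)$, Eq.~\eqref{sde} becomes
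\begin{subequations}
\begin{align}
C_n(x)&=1-\frac{C_2}{p_4}\int_q\frac{g^2}{\Delta}
 \big[C_m(y)\,M_{44}q_4+A_m(y)\,M_{4j}q_j\big],\label{eqC}\\
A_n(x)&=1-\frac{C_2}{x^2}\int_q\frac{g^2}{\Delta}
 \big[C_m(y)\,p_iM_{i4}q_4+A_m(y)\,p_iM_{ij}q_j\big],\label{eqA}\\
B_n(x)&=m_0+C_2\int_q\frac{g^2}{\Delta}\,D_{\rho\rho}\,B_m(y).\label{eqB}
\end{align}
\end{subequations}
As usual, the angular integral is performed first. In \S\S3.1 and 3.2, $g^2$ may
be any function of $(n,x,m,y)$, and it may include an ultraviolet cutoff.

The WTI for the bare vertex is $G^{-1}(p)-G^{-1}(q)=i\gamma_\mu k_\mu$. Its
$\gamma$-matrix part holds when $C_n(x)=A_n(x)=1$, which is the condition sought
in Ref.~\cite{ST}. The argument of \S2.1 does not give this condition, because
only a two-sphere is now available for the angular integral.

For the value of $T_c$, we use the coupling of Ref.~\cite{ST}, with three colors
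and two flavors. It can be written as
\begin{equation}
\lambda\equiv\frac{C_2g^2}{4\pi^2}=\frac{16}{29}\,h(t),\qquad
h(t)=\begin{cases}
1/t, & t\ge\frac12,\\
7-\frac45(t+2)^2, & -2\le t\le\frac12,\\
7, & t\le-2,
\end{cases}
\label{coupling}
\end{equation}
where $t=\log[(p^2+q^2)/\Lambda_{qcd}^2]$ and $\Lambda_{qcd}=592$ (MeV).

\section{Results of analytic calculation}

\subsection{Gauge with $C_n(x)=A_n(x)=1$}

A general change of gauge in the propagator is \cite{BLP}
\begin{equation}
D_{\mu\nu}\to D_{\mu\nu}+k_\mu\chi_\nu(k)+\chi_\mu(k)k_\nu .
\label{change}
\end{equation}
The added terms drop out between conserved currents. A covariant gauge parameter
$\xi$, constant or not, corresponds to $\chi_\mu\propto k_\mu$. In a medium,
rotational invariance requires only $\bm\chi\parallel\bm k$. We take $\chi_\mu$
along the reflected momentum $\bar k=(-\bm k,k_4)$:
\begin{equation}
D_{\mu\nu}(k)=\frac{\delta_{\mu\nu}}{k^2}
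+\frac{k_\mu\bar k_\nu+\bar k_\mu k_\nu}{k^4}.
\label{gauge}
\end{equation}

\begin{description}
\item[(I):] \emph{In the gauge \eqref{gauge}, the integrals in Eqs.~\eqref{eqC}
and \eqref{eqA} vanish for arbitrary $C_m(y)$, $A_m(y)$ and $B_m(y)$. Hence every
solution of the SDE has $C_n(x)=A_n(x)=1$, for all $T$, $\mu$ and $m_0$.}
\end{description}

To prove this, we write out the components,
\[
D_{44}=\frac1{k^2}+\frac{2k_4^2}{k^4},\qquad D_{4i}=0,\qquad
D_{ij}=\frac{\delta_{ij}}{k^2}-\frac{2k_ik_j}{k^4}.
\]
Since $D_{ii}=3/k^2-2\kappa^2/k^4=D_{44}$, we have
\begin{equation}
D_{\rho\rho}=\frac2{k^2}+\frac{4k_4^2}{k^4},\qquad M_{44}=M_{4i}=0,\qquad
M_{ij}=-4\,\frac{k_ik_j+k_4^2\delta_{ij}}{k^4}.
\end{equation}
Thus three of the four terms in Eqs.~\eqref{eqC} and \eqref{eqA} vanish before
integration. In the fourth, we use $\bm k\cdot\bm p=x^2-xyz$,
$\bm k\cdot\bm q=xyz-y^2$ and $k^2=k_4^2+x^2+y^2-2xyz$. Then
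\begin{equation}
p_iM_{ij}q_j=-4xy\,\frac{(k_4^2+x^2+y^2)z-xy(1+z^2)}{k^4}
=2xy\,\frac{\partial}{\partial z}\,\frac{1-z^2}{k^2}.
\end{equation}
Its integral over $-1\le z\le1$ is zero. The exceptional case $k_4=0$, $y=x$ has
measure zero and does not contribute, because $M_{ij}=O(\kappa^{-2})$ is locally
integrable in three dimensions. This proves (I).

The SDE is therefore equivalent to the single equation
\begin{equation}
B_n(x)=m_0+\frac{C_2T}{4\pi^2}\sum_m\int_0^\infty dy\,g^2
\left[\frac yx\log\frac{a_+}{a_-}+\frac{8k_4^2y^2}{a_+a_-}\right]
\frac{B_m(y)}{q_4^2+y^2+B_m^2(y)},
\label{gap}
\end{equation}
where $a_\pm=k_4^2+(x\pm y)^2$.

For $k_4=0$, Eq.~\eqref{gauge} coincides with the covariant gauge $\xi=-1$. This
is consistent with the observation that a negative gauge parameter brings the
renormalization functions closer to 1 \cite{ST2}.

\subsection{Uniqueness of the gauge and dressed gluons}

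A general rotationally invariant gluon propagator has the components $D_{44}$,
\[
D_{4i}=D_X\hat k_i,\qquad
D_{ij}=D_T(\delta_{ij}-\hat k_i\hat k_j)+D_L\hat k_i\hat k_j ,
\]
where $\hat k_i=k_i/\kappa$. The transformation \eqref{change} preserves the
magnetic propagator $D_T$ and the electric propagator
\[
D_E=\frac{k_4^2D_L+\kappa^2D_{44}-2k_4\kappa D_X}{k^2},
\]
and it changes $D_X$ and $Y\equiv D_L-D_{44}$ arbitrarily. For the free gluon,
$D_T=D_E=1/k^2$.

We now let $D_T$ and $D_E$ contain screening, or a coupling that runs with $k$.
A prime denotes $\partial/\partial\kappa$ at fixed $k_4$, and all functions are
continuously differentiable for $\kappa>0$. For $k_4\ne0$, we assume that $D_T$
and $D_E$ remain so at $\kappa=0$ and are equal there. For $k_4=0$, we assume
that $D_T$, $D_E$ and $\kappa D_T'$ are $O(\kappa^{-2})$ as $\kappa\to0$. The
hard thermal loop propagator has these properties.

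\begin{description}
\item[(II):] \emph{The following statements refer to gauges that give the stated
value for every quark propagator on the right-hand side of the SDE.}
\begin{enumerate}
\item[(a)] \emph{The gauge $D_X=0$, $Y=-2D_T$ gives $C_n(x)=1$.}
\item[(b)] \emph{The gauge $D_X=0$ with}
\begin{equation}
Y=\frac1{k^4}\int_0^\kappa ds\,(k_4^2+s^2)^2
\left[2D_T'(s)+\frac4s\big(D_T(s)-D_E(s)\big)\right]
\label{Y}
\end{equation}
\emph{gives $A_n(x)=1$.}
\item[(c)] \emph{For $g^2>0$, a gauge giving both exists if and only if}
\begin{equation}
k^2D_E=(\kappa k^2D_T)' ,
\label{crit}
\end{equation}
\emph{and it is then unique. For the free gluon, it is Eq.~\eqref{gauge}.}
\end{enumerate}
\end{description}

If $D_X=0$, then $D_L=D_E+\kappa^2Y/k^2$ and $D_{44}=D_E-k_4^2Y/k^2$. It follows
that
\begin{equation}
M_{4i}=0,\qquad M_{44}=-(Y+2D_T),
\label{M44}
\end{equation}
which proves (a).

The longitudinal eigenvalue of $M_{ij}$ is $M_L=Y-2D_T$, and it exceeds the
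transverse eigenvalue by $2(D_L-D_T)$. Hence
$\partial M_{ij}/\partial k_j=\hat k_iJ$, with
\begin{equation}
J=M_L'+\frac4\kappa(D_L-D_T)
=\frac{(k^4Y)'}{k^4}-2D_T'-\frac4\kappa(D_T-D_E).
\label{J}
\end{equation}
By Gauss's theorem,
\begin{equation}
y\int d\Omega_{\bm q}\;p_iM_{ij}q_j
=-\int_{|\bm q|<y}d^3q\;(\bm p\cdot\hat{\bm k})\,J(\kappa).
\label{flux}
\end{equation}
The point $\bm k=0$ gives no extra term, since the flux through a small sphere
around it is proportional to $\int d\Omega_{\bm k}\,\bm p\cdot\hat{\bm k}=0$.
Equation \eqref{Y} makes $J=0$, which proves (b). This construction extends the
nonlocal gauge of Refs.~\cite{GSC,KM} to a medium.

For (c), suppose that both integrals vanish for every quark propagator. The
functions $C_m/\Delta$ and $A_m/\Delta$ can be varied independently, so each of
the four angular integrals must vanish for all $k_4$ and $x\neq y$. Let $y\to0$.
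The two integrals multiplying $C_m$ give $D_X=0$ and $M_{44}=0$ at $\kappa=x$.
By Eq.~\eqref{M44}, the gauge must be that of (a). Equation \eqref{flux}, divided
by $y^3$, gives $J=0$ in the same limit. For $Y=-2D_T$, Eq.~\eqref{J} reads
\[
J=\frac{4}{\kappa k^2}\big[k^2D_E-(\kappa k^2D_T)'\big].
\]
Thus Eq.~\eqref{crit} is necessary. It is sufficient by Eqs.~\eqref{M44} and
\eqref{flux}. The free gluon satisfies it, and $Y=-2/k^2$ reproduces
Eq.~\eqref{gauge}. This proves (II).

In particular, no covariant gauge function $\xi(k)$ can replace
Eq.~\eqref{gauge}. For $k_4\ne0$, the condition $D_X=0$ would force $\xi=1$, and
then $M_{44}=-2/k^2\neq0$.

\subsection{Solution for $B_n(x)$}

We return to Eq.~\eqref{gap} and set $\mu=m_0=0$. We assume that $\lambda$ is a
bounded, continuous, positive and nonincreasing function of $p^2+q^2$ that tends
to zero at infinity, as in Eq.~\eqref{coupling}.

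From here on, momenta and $B$ are measured in units of $\pi T$. Then
$\omega_n=2n+1$, $\int_q=\pi^{-1}\sum_m\int d^3q/(2\pi)^3$, and $T$ enters only
through $\lambda_T(s)=\lambda(\pi^2T^2s)$. In terms of $b=B/|p|$, where
$|p|^2=\omega_n^2+x^2$, Eq.~\eqref{gap} is
\begin{equation}
b=K_TF(b),\qquad F(b)=\frac{b}{1+b^2}.
\label{fix}
\end{equation}
The integral operator $K_T$ has the positive symmetric kernel
\begin{equation}
K_T(p,q)=\lambda_T(p^2+q^2)\,\frac{W(p-q)}{|p||q|},\qquad
W(k)=4\pi^2\Big(\frac2{k^2}+\frac{4k_4^2}{k^4}\Big).
\end{equation}
We use the inner product $(f_1,f_2)=\int_qf_1f_2$ on real rotationally invariant
functions, and we require $\|b\|<\infty$. This excludes the slowly decreasing
tail associated with an explicit quark mass. Let $\nu(T)=\|K_T\|$.

\begin{description}
\item[(III):] \emph{The function $\nu(T)$ is continuous and decreases strictly to
zero. If it exceeds 1 at some temperature, define $T_c$ by $\nu(T_c)=1$. For
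$T\ge T_c$, the only solution of Eq.~\eqref{fix} is $b=0$. For $0<T<T_c$, there
is exactly one nonzero solution with $b\ge0$. It is strictly positive, and
$\|b\|\to0$ as $T\to T_c$.}
\end{description}

\emph{The linear operator.} We have $W\le24\pi^2/k^2$. In position space, with
distance $r$ and imaginary time $|\tau|\le\pi/2$, the function $4\pi^2/k^2$
becomes
\[
\sum_l\frac1{r^2+(\tau+l\pi)^2}\le\frac1{r^2+\tau^2}+1 .
\]
Hardy's inequality in four dimensions, together with $p^2\ge1$, then shows that
the operator $K^{(0)}$ with kernel $W/(|p||q|)$ is bounded. The part of $K_T$ with
$|p|,|q|\le R$ is weakly singular on a bounded set, and so it is compact. The
rest has norm at most $\lambda_T(R^2)\|K^{(0)}\|$, which tends to zero as
$R\to\infty$. Hence $K_T$ is compact. Since its kernel is positive, $\nu(T)$ is
an eigenvalue with a positive eigenfunction.

The same comparison with $K^{(0)}$ shows that $K_T$ is norm continuous in $T$ and
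that $\nu(T)\to0$ as $T\to\infty$. For $T<T'$, we have $\lambda_T\ge\lambda_{T'}$,
with strict inequality on a set of positive measure. Using the positive
eigenfunction of $K_{T'}$ as a trial function gives $\nu(T)>\nu(T')$.

\emph{The case $\nu\le1$.} A nonzero solution would satisfy
$\|b\|\le\|F(b)\|<\|b\|$, which is impossible.

\emph{Existence for $\nu>1$.} Let $\theta$ be the indicator function of $|q|\le R$,
with $R$ so large that the operator $K_T(1-\theta)$ has norm at most $1/2$. The
Neumann series gives a positive solution of finite norm to
\[
\bar b=K_T\big[\tfrac12\theta+(1-\theta)\bar b\,\big].
\]
Since $F(b)\le\min(\frac12,b)$, the inequality $0\le b\le\bar b$ implies
$K_TF(b)\le\bar b$.

Next, restrict the kernel $\min(K_T,L)$ to the set
$\{|p|\le L,\ 1/L\le\bar b\le L\}$. By monotone convergence, its largest
eigenvalue $\nu_L$ exceeds 1 for large $L$. The corresponding eigenfunction $\psi$
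is bounded. We normalize it by $0\le\psi\le1$ and extend it by zero. Choose
$0<\epsilon\le1/L$ with $1+\epsilon^2\le\nu_L$, so that $\epsilon\psi\le\bar b$.

If $\epsilon\psi\le b\le\bar b$, then $\epsilon\psi\le b\le1/(\epsilon\psi)$
wherever $\psi>0$. The function $F$ increases on $[0,1]$ and obeys $F(b)=F(1/b)$.
Therefore $F(b)\ge F(\epsilon\psi)\ge\epsilon\psi/(1+\epsilon^2)$, and
$K_TF(b)\ge\epsilon\psi$. The continuous compact map $K_TF$ thus preserves the
closed bounded convex set $\epsilon\psi\le b\le\bar b$. By Schauder's theorem, it
has a fixed point there.

\emph{Uniqueness.} The function $F$ is not monotone, so we use the symmetry of
the kernel. Let $b_1$ and $b_2$ be nonzero nonnegative solutions, and put
$F_i=F(b_i)$. Both are strictly positive, because the kernel is. Direct
calculation gives
\[
\sqrt{b_1b_2}\,|F_1-F_2|=\eta\sqrt{F_1F_2}\,|b_1-b_2|,\qquad
\eta=\frac{|1-b_1b_2|}{\sqrt{(1-b_1b_2)^2+(b_1+b_2)^2}}<1 .
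\]
The Schwarz inequality gives $K_T\sqrt{F_1F_2}\le\sqrt{b_1b_2}$. Hence
\begin{align*}
\big(\sqrt{F_1F_2},|b_1-b_2|\big)&\le\big(\sqrt{F_1F_2},K_T|F_1-F_2|\big)\\
&\le\big(\sqrt{b_1b_2},|F_1-F_2|\big)=\big(\eta\sqrt{F_1F_2},|b_1-b_2|\big).
\end{align*}
All these integrals are finite and $\eta<1$ everywhere, so $b_1=b_2$.

\emph{Continuity at $T_c$.} One value of $R$ serves for all $T\ge T_c/2$. A
positive solution then satisfies $\|b\|\le\frac12\nu\|\theta\|+\frac12\|b\|$, so
these solutions are uniformly bounded in norm. Since $K_T\to K_{T_c}$ in norm and
$K_{T_c}$ is compact, any sequence of them with $T\to T_c$ has a norm convergent
subsequence. Its limit solves Eq.~\eqref{fix} at $T_c$ and is therefore zero.
This proves (III).

\subsection{Critical temperature}

\begin{description}
\item[(IV):] \emph{For the coupling \eqref{coupling}, $145<T_c<165$ (MeV).}
\end{description}

In our units,
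\begin{equation}
t=t_0+\log\frac{p^2+q^2}2,\qquad t_0=\log\frac{2\pi^2T^2}{\Lambda_{qcd}^2}.
\end{equation}
In Appendix A, we show that $\nu\le1$ at $t_0=0.425$. Since $T=165$ (MeV)
corresponds to $t_0>0.427$, this gives the upper bound.

For the lower bound, we use $\nu\ge(f,K_Tf)/(f,f)$, with $f=|p|e^{-x^2/(2\beta)}$
for $\omega_n=\pm1$ and $f=0$ otherwise. This gives
\begin{equation}
\nu\ge\frac{4\beta^{3/2}}{\sqrt\pi\,(1+3\beta/2)}
\Big\langle\lambda\Big[\frac2{\kappa^2}+w(\kappa^2)\Big]\Big\rangle,\qquad
w(s)=\frac2{4+s}+\frac{16}{(4+s)^2}.
\end{equation}
The average is over independent Gaussian vectors $\bm p$ and $\bm q$, with
variance $\beta$ per component. The vectors $\bm k$ and $\bm p+\bm q$ are also
independent, and
\[
\langle\kappa^2\rangle=\langle|\bm p+\bm q|^2\rangle=6\beta,\qquad
\langle\kappa^{-2}\rangle=\frac1{2\beta},\qquad
\frac{p^2+q^2}2=1+\frac{\kappa^2+|\bm p+\bm q|^2}4 .
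\]
With the weight $\kappa^{-2}$, the mean of $(p^2+q^2)/2$ is $1+2\beta$. With the
decreasing weight $w$, it is at most $1+3\beta$. Also,
$\langle w\rangle\ge w(6\beta)$ because $w$ is convex.

For $t>0$, the function $h$ is continuously differentiable and decreasing, and
$d^2h/dt^2-dh/dt>0$ on each piece. Thus $\lambda$ is convex and decreasing in
$p^2+q^2$ when $t_0>0$. Jensen's inequality yields
\begin{equation}
\nu\ge\frac{16}{29}\,\frac{4\sqrt{\beta/\pi}}{1+3\beta/2}
\Big[h\big(t_0+\log(1+2\beta)\big)
+\beta w(6\beta)\,h\big(t_0+\log(1+3\beta)\big)\Big].
\end{equation}
At $T=145$ (MeV), $t_0=0.16906\ldots$. With $\beta=0.15$, we obtain
\[
\nu\ge0.3936\times(2.270+0.161\times1.849)>1.01 .
\]
This proves (IV).

For the same coupling, Ref.~\cite{ST} reports 141 (MeV) in the Landau gauge, and
about 170 (MeV) when the renormalization functions are set to 1 by hand. Our
interval lies strictly between these values. It contains the values 160 and 161
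(MeV) found there with the adjusted gauge parameter.

\section{Summary and discussion}

In the gauge \eqref{gauge}, the improved ladder SDE has $C_n(x)=A_n(x)=1$ at all
temperatures and densities. The gauge depends only on the gluon momentum and
needs no adjustment to the solution. In the symmetric phase, the WTI with the
bare vertex holds exactly. In the broken phase, its $\gamma$-matrix part holds and
the scalar term $B(p)-B(q)$ remains, as in the Landau gauge at zero temperature.
For a screened gluon, either renormalization function can be removed, and
Eq.~\eqref{crit} decides whether both can. At zero density, the transition is
continuous, and $145<T_c<165$ (MeV) for the coupling \eqref{coupling}. We have not
analyzed Eq.~\eqref{gap} for $\mu\ne0$, where the mass function is complex.

Like the Coulomb gauge, the gauge \eqref{gauge} singles out a rest frame even at
$T=0$. By (II), this cannot be avoided in a gauge that works for every quark
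propagator. The four-dimensional angular average of $D_{\rho\rho}$ is $3/k^2$, the
Landau gauge value, and the effect of the anisotropy on the critical coupling is
small. For constant $\lambda$ and $T=0$, the linearized equation for
$\sigma=B/p^2$ is $-\partial^2\sigma=4\lambda\sin^2\vartheta\,\sigma/\rho^2$ in
position space, where $\rho^2=r^2+\tau^2$ and $r=\rho\sin\vartheta$. By the usual
criterion, the critical coupling is reached when two power solutions merge at
$\sigma=\varphi(\vartheta)/(\rho\sin\vartheta)$. This gives the Mathieu equation
$d^2\varphi/d\vartheta^2+4\lambda\sin^2\vartheta\,\varphi=0$, with
$\varphi(0)=\varphi(\pi)=0$. Its lowest characteristic value satisfies
$2\lambda=1-\lambda-\lambda^2/8+\lambda^3/64+\cdots$ \cite{DLMF}. Thus
$\lambda_c\simeq0.329$, compared with $1/3$ in the Landau gauge.

Two qualifications concern the value of $T_c$. First, consistency with the WTI
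does not make a truncated calculation gauge independent, and (II) does not
exclude other gauges tuned to one particular solution. Second, we kept the
parameters of Ref.~\cite{ST} for comparison and did not refit them to the pion
decay constant.

Finally, Ref.~\cite{ST} asked how $C=A=1$ is related to the plasmino
\cite{plasmino}. In our gauge, the ladder quark propagator above $T_c$ is exactly
free, and so it shows neither a thermal mass nor a plasmino. The same must happen
in any scheme with $C=A=1$ exactly. The gauge is therefore suited to the mass
equation, while the quasiparticle spectrum requires a calculation beyond this
truncation.

\appendix
\section{Upper bound on the critical temperature}

We use the Schur test: if a symmetric nonnegative kernel satisfies $Kf\le f$ for
some positive function $f$, then $\|K\|\le1$. All decimals below are values of
elementary functions.

Let $t_0=0.425$, $u=p^2\ge1$ and $\ell(p)=t_0+\log u$. For $t>0$, we have
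$h(t)\le1/t$, since the quadratic piece is concave and tangent to $1/t$. Two
applications of the inequality of arithmetic and geometric means give
$t\ge[\ell(p)+\ell(q)]/2\ge\sqrt{\ell(p)\ell(q)}$. With $f=|p|\sqrt\ell\,\sigma$,
it therefore suffices to find $\sigma>0$ such that
\begin{equation}
\frac{16}{29}\int_qW(p-q)\,\sigma(q)\le u\,\ell(p)\,\sigma(p).
\label{schur}
\end{equation}
We choose
\[
\sigma_m(y)=\frac{c_ma_m}{(a_m^2+y^2)^2},\qquad
(a_m,c_m)=\begin{cases}(5/8,\ 5/8),&|\omega_m|=1,\\
(|\omega_m|,\ 1/|\omega_m|),&|\omega_m|\ge3.\end{cases}
\]
By symmetry, we may assume $\omega_n>0$.

The spatial Fourier transforms of $a/(a^2+y^2)^2$ and $1/k^2$ are $e^{-ar}/(8\pi)$
and $e^{-|k_4|r}/(4\pi r)$. We multiply them, transform back, and differentiate
with respect to $|k_4|$ to obtain the $k_4^2/k^4$ term. The result is
\begin{equation}
\int_qW\sigma=\sum_mc_mE_m,\qquad E_m=\frac1N+\frac{2|k_4|\Omega}{N^2},\qquad
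\Omega=a_m+|k_4|,\quad N=x^2+\Omega^2 .
\end{equation}
We also need the following bound, which is the midpoint inequality for a convex
function:
\begin{equation}
\sum_{|\omega_m|\ge3}\frac1{|\omega_m|(\alpha+\omega_m^2)}
\le\int_2^\infty\frac{ds}{s(\alpha+s^2)}
=\frac1{2\alpha}\log\Big(1+\frac\alpha4\Big).
\label{sum}
\end{equation}

\subsection*{The case $\omega\equiv\omega_n\ge3$}

Here $u\ge9$ and $\sigma=1/u^2$, so we must show
$\frac{16}{29}u\sum_mc_mE_m\le\ell$. There are three kinds of terms.
\begin{itemize}
\item For $\omega_m=1$, we have $\Omega=\omega-3/8<\omega$. Thus
\[
uE_m\le\frac{\omega^2}{\Omega^2}\Big(1+\frac{2|k_4|}\Omega\Big)
=\frac{\omega^2(3\omega-19/8)}{(\omega-3/8)^3}\le3.3,
\]
because the last fraction decreases for $\omega\ge3$.
\item For $\omega_m=-1$, we have $\Omega=\omega+13/8$, and
$E_m\le3/N\le3/(u+12)$.
\item For $|\omega_m|\ge3$, put $s=|\omega_m|/\Omega\le1$. Then $E_m\le(3-2s)/N$.
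Since $\Omega\ge\omega$, we also have $u+\omega_m^2\le(1+s^2)N$. The inequality
$(3-2s)(1+s^2)=3-s(2-3s+2s^2)\le3$ gives $E_m\le3/(u+\omega_m^2)$.
\end{itemize}
With Eq.~\eqref{sum} and $\zeta=u/(u+12)$, we obtain
\[
u\sum_mc_mE_m\le S(u)\equiv\frac58(3.3+3\zeta)+\frac32\log\Big(1+\frac u4\Big).
\]
At $u=9$, we have $\frac{16}{29}S<2.56<\ell$. Moreover, $u/(u+4)\le(2+\zeta)/3$
gives
\[
u\frac{dS}{du}\le1+\frac{19}8\zeta-\frac{15}8\zeta^2<1.76<\frac{29}{16}.
\]
Hence Eq.~\eqref{schur} holds for all $u\ge9$.

\subsection*{The case $\omega_n=1$}

Here $u=1+x^2$. Put $v=x^2+25/64=u-d$, with $d=39/64$. The term $\omega_m=1$ has
$E_m=1/v$, and the term $\omega_m=-1$ has $\Omega=21/8$ and $|k_4|=2$.

For $|\omega_m|\ge3$, $\Omega$ takes each of the values $5,7,9,\ldots$ once. We
have $\Omega\ge\frac53|\omega_m|$ and $|k_4|\le\frac43|\omega_m|$. The $1/N$ terms
are then bounded by Eq.~\eqref{sum}. The other terms are bounded by a telescoping
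sum, using
\[
\frac{4\Omega}{N^2}\le\frac1{x^2+\Omega(\Omega-2)}-\frac1{x^2+\Omega(\Omega+2)}.
\]
Together these give
\[
\sum_{|\omega_m|\ge3}c_mE_m\le\frac{\log(1+0.09x^2)}{2x^2}+\frac2{3(x^2+15)}.
\]
Equation \eqref{schur} therefore follows if $\Phi(u,Q(x))\le t_0$, where
\begin{align}
\Phi(u,Q)&=\frac{128}{145}\,\frac{v+Qv^2}{u}-\log u,\\
Q(x)&=\frac1{N_1}+\frac{21}{2N_1^2}+\frac{4\log(1+0.09x^2)}{5x^2}
+\frac{16}{15(x^2+15)},\qquad N_1=x^2+\frac{441}{64}.
\end{align}

First let $u\le8$. The function $Q(x)$ decreases, so on any interval we may
replace it by a constant $\bar Q\le0.51$ that bounds its value at the left end.
For such a constant,
\[
u\frac{\partial\Phi}{\partial u}
=\frac{128}{145}\Big(\bar Qu+\frac{d-\bar Qd^2}u\Big)-1
\]
is convex in $u$ and negative at $u=1$. Thus $\Phi(u,\bar Q)$ first decreases and
then increases. On the interval, it is bounded by the larger of
$\Phi(1,\bar Q)<0.414$ and its value at the right end. Table~\ref{tab} shows that
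these values are below $t_0$.

\begin{table}[ht]
\centering
\caption{Bounds for $\omega_n=1$ and $u\le8$. All entries are rounded upward.}
\label{tab}
\begin{tabular}{lcccc}
\hline
Interval of $u$ & $[1,2.5]$ & $[2.5,4]$ & $[4,6]$ & $[6,8]$\\
\hline
$\bar Q$ & 0.510 & 0.401 & 0.332 & 0.272\\
$\Phi(u,\bar Q)$ at the right end & 0.396 & 0.380 & 0.421 & 0.376\\
\hline
\end{tabular}
\end{table}

For $u\ge8$, we use $v\le u$, $v^2\le ux^2$ and
\[
x^2\Big(\frac1{N_1}+\frac{21}{2N_1^2}\Big)
=\Big(1-\frac{441}{64N_1}\Big)\Big(1+\frac{21}{2N_1}\Big)<1.05 .
\]
They give
\[
\Phi\le\frac{128}{145}\Big[2.05+\frac45\log(1+0.09x^2)
+\frac{16x^2}{15(x^2+15)}\Big]-\log u .
\]
The right-hand side is below $0.376$ at $u=8$. Its derivative with respect to
$\log u$ is at most
\[
\frac{128}{145}\Big[\frac45+\frac{16u}{(u+14)^2}\Big]-1
\le\frac{128}{145}\Big(\frac45+\frac27\Big)-1<0 .
\]
Hence Eq.~\eqref{schur} holds for all momenta, and $\nu\le1$ at $t_0=0.425$.

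\end{document}
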